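\documentclass[12pt]{amsart}
\usepackage{amssymb}
\usepackage{amsmath}
\usepackage{amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{problem}[theorem]{Problem}

\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\TT}{\mathbb T}
\newcommand{\cc}{\mathfrak c}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\rk}{rk}

\begin{document}

\title[Abelian Groups With Minimal Topologies]{Mixed and Other Abelian Groups \\ With Minimal Group Topologies}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract} The problem of deciding which abelian groups admit a minimal Hausdorff group topology dates from the 1970s. Answers are known for several classes, such as the torsion, the divisible and the free groups. We give an algebraic characterization for all abelian groups whose torsion-free rank is not one of certain exceptional cardinals. These cardinals are all at least $\cc^{+\omega}$, and under GCH they are the uncountable cardinals of countable cofinality. In particular, the problem is solved for all groups of cardinality at most $\cc$. When the rank is less than $\cc$, the answer depends on how much of each $p$-torsion subgroup lies in the $p$-adic closure of a free subgroup. When the rank is at least $\cc$, it depends only on cardinal invariants. We also prove that the countable abelian groups admitting a minimal topology form a complete analytic set, so that they have no Borel characterization.
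\end{abstract}

\maketitle

\section{Introduction}

Every group in this paper is abelian, and every group topology is Hausdorff. For unexplained algebraic terms we refer to \cite{F}. The torsion subgroup of $G$ is written $T=T(G)$, and its $p$-component is $T_p=T_p(G)$. We let $r_0(G)$ be the torsion-free rank of $G$ and $r_p(G)$ the dimension of the $p$-socle $G[p]$. If every $T_p$ is bounded, then $G$ is said to have {\it bounded $p$-torsion}. As usual, $J_p$ is the ring of $p$-adic integers, $\TT=\mathbb R/\Z$ and $\cc=2^{\aleph_0}$. A cardinal is {\it exponential} if it equals $2^\sigma$ for some infinite $\sigma$, and {\it admissible} if it is finite or exponential.

\medskip

We study the following notion.

\begin{definition}(\cite{Do}, \cite{Ste}) A group topology is {\it minimal} if there is no strictly coarser Hausdorff group topology. An abstract group is {\it minimizable} if it admits a minimal group topology.
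\end{definition}

Compact topologies are minimal, and the groups admitting a compact topology were determined by Hulanicki and Harrison (see \cite{Ha}, \cite{Hu}). The minimizable groups form a much larger class. For instance, $\Z$ and $\Q/\Z$ belong to it, although $\Q$ and $\Z(p^\infty)$ do not. The next problem goes back to the work of Prodanov \cite{P}. Its history can be found in Chapter~5 of \cite{DPS} and in the surveys \cite{D} and \cite{DM}.

\begin{problem}\label{problem} Describe the minimizable abelian groups.
\end{problem}

Work of Dikranjan, Prodanov and Stoyanov settled Problem~\ref{problem} for torsion groups, divisible groups, free groups and torsion-free groups of small rank (see \cite{DPS}, \cite{Sto}). Schinkel \cite{Sc} obtained further results on torsion-free groups and on splitting groups of rank less than $\cc$; we know his thesis only at second hand. We claim no novelty for these cases of our theorems. To our knowledge, there has been no description covering the mixed groups that do not split, even among countable groups.

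Our approach comes from the study of Bassian groups by Danchev and Keef. In the proof of Theorem~3.1 of \cite{DK}, a group with bounded $p$-torsion is examined through its coordinates in $P=\prod_p T_p$, by means of the isomorphism $\Ext(D,T)\cong\Hom(D,P/T)$ for torsion-free divisible $D$. The decisive observation there is that a subgroup of finite rank involves only a finite part of each $T_p$. For Problem~\ref{problem}, what matters is whether the ranks of these parts are bounded independently of $p$. We measure them as follows.

\begin{definition} If $F$ is a subgroup of $G$ and $p$ is a prime, then the {\it $p$-width} of $F$ in $G$ is
$$
w_p(F)=\min_{k\geq 1}\ r_p(F+p^kG).
$$
We put $d_p(G)=w_p(0)$; this is the final rank of $T_p$.
\end{definition}

The paper is arranged as follows.

\medskip

In Section~\ref{A} we recall the translation of Problem~\ref{problem} into a question about subgroups of compact groups. We then give the construction that produces all of the topologies in our characterizations (Proposition~\ref{glue}).

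\medskip

In Section~\ref{B} we solve the problem when $r_0(G)<\cc$ (Theorem~\ref{small}). Such a group is minimizable if, and only if, every $r_p(G)$ is admissible and one of two conditions holds. The first is that $G$ is reduced with bounded $p$-torsion. The second is that, for some $n\geq 1$, every $r_p(G)$ is at least $n-1$ and $G$ has a free subgroup, all of whose widths are at most $n$, with one basis element for each prime satisfying $r_p(G)=n-1$.

\medskip

In Section~\ref{C} we turn to groups with $r_0(G)\geq\cc$. We give a sufficient condition in terms of cardinal invariants and show that it is necessary unless $r_0(G)$ is {\it exceptional} (Theorem~\ref{large}). No exceptional cardinal is exponential or smaller than $\cc^{+\omega}$, and under GCH the exceptional cardinals are the uncountable ones of countable cofinality. For groups of exceptional rank the condition is not necessary (Example~\ref{sharp}), and we leave that case of Problem~\ref{problem} open.

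\medskip

In Section~\ref{E} we show that the free subgroup in Theorem~\ref{small} cannot be replaced by numerical invariants of the usual kind. Namely, the countable minimizable groups form a complete analytic set (Theorem~\ref{analytic}).

\section{Essential subgroups of compact groups}\label{A}

We first fix some notation. Suppose $K$ is a compact group with discrete dual $X$, so that $K=\Hom(X,\TT)$. Regarding $\Z(p^\infty)$ as a subgroup of $\TT$, we set
$$
K_p=\Hom(X,\Z(p^\infty))\subseteq K.
$$
This is a $J_p$-module, and we write $\rk K_p$ for its torsion-free rank over $J_p$. The sum of the $K_p$ is direct. If $x\in K_p$, then $a\mapsto ax$ is a continuous map $J_p\to K$, so $J_px$ is the closure of $\langle x\rangle$. When $x$ has infinite order, $J_px\cong J_p$.

The identity component of $K$ is the divisible group $C=\Hom(X/T(X),\TT)$, and
$$
L:=K/C=\prod_p L_p,\qquad\text{where } L_p=\Hom(T_p(X),\TT).
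$$
Since $C$ is divisible, $K[p]$ maps onto $L[p]=L_p[p]$.

A subgroup of $K$ is {\it essential} if it has non-zero intersection with every non-zero closed subgroup. The word will be used only in this topological sense. We rely on two known theorems.

\begin{theorem}\label{known}
{\rm (a) (\cite{PS})} Every minimal abelian topological group is a dense subgroup of a compact abelian group.

{\rm (b) (\cite{B}, \cite{P}, \cite{Ste})} A dense subgroup of a compact abelian group is minimal in the induced topology if, and only if, it is essential.
\end{theorem}

The next two statements are variants of facts in \cite{DPS}. We prove them in the form that we need.

\begin{lemma}\label{criterion}
A group is minimizable if, and only if, it is isomorphic to an essential subgroup of a compact group. A subgroup $G$ of a compact group $K$ is essential if, and only if, for every prime $p$,

{\rm (E1)} $K[p]\subseteq G$; and

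{\rm (E2)} $G\cap J_px\neq 0$ for every $x\in K_p$ of infinite order.
\end{lemma}

\begin{proof} An essential subgroup of $K$ is essential in its own closure, so the first sentence follows from Theorem~\ref{known}.

Conditions (E1) and (E2) are necessary because they concern closed subgroups. Conversely, a non-zero closed subgroup of $K$ has the form $\Hom(X/Y,\TT)$ with $X/Y\neq0$. There is a non-zero homomorphism $X/Y\to\Z(p^\infty)$ for some $p$, so our closed subgroup contains $J_px$ for some non-zero $x\in K_p$. It therefore meets $G$, by (E1) if $x$ has finite order and by (E2) otherwise.
\end{proof}

\begin{proposition}\label{size}
Suppose $G$ is essential in the compact group $K$, and let $X$, $C$ and $L$ be as above.

{\rm (a)} For every $p$, $r_p(G)=r_p(K)$, and this cardinal is admissible.

{\rm (b)} If $r_0(G)<\cc$, then $r_0(X)$ is finite. Further, for every $p$, $\rk K_p\leq 1$ and $p^kL_p$ is torsion-free for some $k$.

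{\rm (c)} If $r_0(G)\geq\cc$, then there are positive integers $k_p$ such that each of the cardinals $|C|$ and $|p^{k_p}L_p|$ is bounded by an exponential cardinal not exceeding $r_0(G)$.
\end{proposition}

\begin{proof} Part (a) follows from (E1), since $K[p]=\Hom(X/pX,\Z(p))$ is a product of copies of $\Z(p)$.

Suppose $\rk K_p\geq2$, and let $M\subseteq K_p$ be a free $J_p$-module of that rank. Then $M$ has $\max\{\cc,\rk K_p\}$ non-zero cyclic submodules with pairwise zero intersections, and $G$ meets each of them. An uncountable torsion-free group has rank equal to its cardinality. Applying this to $G\cap M$ gives
\begin{equation}\label{lines}
\rk K_p\geq 2\quad\Longrightarrow\quad r_0(G)\geq\max\{\cc,\rk K_p\}.
\end{equation}
Note also that if $X$ maps onto $\Z(p^\infty)^{(\tau)}$, then $K_p$ contains a copy of $J_p^\tau$. This module has rank $\tau$ if $\tau$ is finite, and $2^\tau$ otherwise.

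Let $\sigma=r_0(X)$. If $\sigma$ is finite, then $|C|\leq\cc$. If $\sigma$ is infinite, then $X$ maps onto $\Z(p^\infty)^{(\sigma)}$, so \eqref{lines} gives $|C|\leq2^\sigma\leq r_0(G)$.

Next, let $Y=T_p(X)$ and let $\tau$ be its final rank. Factoring out a lower basic subgroup (\cite{F}, \S35) maps $Y$ onto $\Z(p^\infty)^{(\tau)}$, and this map extends to $X$. Moreover,
$$
p^kL_p\cong L_p/L_p[p^k]\cong\Hom(p^kY,\TT).
$$
If $\tau$ is finite, then for large $k$ we have $p^kY\cong\Z(p^\infty)^{\tau}$, and so $p^kL_p\cong J_p^\tau$. If $\tau$ is infinite, then for large $k$ we have $|p^kY|=\tau$, and \eqref{lines} gives $|p^kL_p|\leq 2^\tau\leq r_0(G)$.

These estimates prove (c). If $r_0(G)<\cc$, they force $\sigma$ and $\tau$ to be finite, and (b) follows using \eqref{lines}.
\end{proof}

When $X$ has finite rank, the modules $C_p$ determine the socle of $C$.

\begin{lemma}\label{connected}
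If $Y$ is torsion-free of finite rank $n$ and $C=\Hom(Y,\TT)$, then $r_p(C)=n-\rk C_p$ for every prime $p$.
\end{lemma}

\begin{proof} Choose $\Z^n\subseteq Y$ and let $S=Y/\Z^n$. Then $T_p(S)$ is the direct sum of $\Z(p^\infty)^e$ and a finite group of rank $f$, for some integers $e$ and $f$. The exact sequence
$$
0\to\Hom(S,\Z(p^\infty))\to C_p\to\Z(p^\infty)^n
$$
shows that $\rk C_p=e$. The exact sequence
$$
0\to S[p]\to\Z^n/p\Z^n\to Y/pY\to S/pS\to0
$$
shows that $r_p(C)=\dim Y/pY=n-(e+f)+f=n-e$.
\end{proof}

We now prepare to construct essential embeddings. The first step is to map $G$ into a compact group of bounded exponent.

\begin{lemma}\label{bounded}
Suppose $p^kG\subseteq H\subseteq G$ with $k\geq 1$, and $\lambda:=\dim G[p]/H[p]$ is admissible. Then there are a compact group $B$ with $p^kB=0$ and a homomorphism $\beta:G\to B$ such that
$$
\beta(H)=0,\qquad \beta(G[p])=B[p],\qquad G[p]\cap\ker\beta=H[p].
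$$
If $\lambda$ is infinite and $A$ is a given subgroup of $G$ with $|A|<\lambda$, then we can also arrange that $A\cap\ker\beta=A\cap H$.
\end{lemma}

\begin{proof} Choose $\tau$ so that the compact group $B=\Z(p^k)^\tau$ has $r_p(B)=\lambda$. Let $\overline G=G/H$, and let $E\cong G[p]/H[p]$ be the image of $G[p]$ in $\overline G$. Since $B$ is an injective $\Z/p^k\Z$-module, any isomorphism $\gamma:E\to B[p]$ extends to a homomorphism $\overline G\to B$. Its composition with $G\to\overline G$ is the required $\beta$.

For the last sentence, let $\overline A$ be the image of $A$ in $\overline G$, and write $\overline A[p]=(\overline A[p]\cap E)\oplus E'$. Since $|\overline A|<\lambda$, we can first extend $\gamma$ to $E\oplus E'$ by embedding $E'$ in a complement of $\gamma(\overline A[p]\cap E)$ in $B[p]$. Any further extension to $\overline G$ is injective on $\overline A[p]$, and hence on the $p$-group $\overline A$.
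\end{proof}

The second step combines these maps over all primes.

\begin{proposition}\label{glue}
For each prime $p$, suppose $B_p$ is a compact bounded $p$-group and $\beta_p:G\to B_p$ satisfies $\beta_p(G[p])=B_p[p]$. Let $N=\bigcap_p\ker\beta_p$. If some homomorphism $\alpha$ from $G$ to a compact group $M$ maps $N$ isomorphically onto an essential subgroup of $M$, then $G$ is minimizable.
\end{proposition}

\begin{proof} The map $\phi=(\alpha,(\beta_p)_p)$ embeds $G$ in $K=M\times\prod_pB_p$. We check (E1) and (E2) for $\phi(G)$.

Let $(c,b)\in K[p]=M[p]\times B_p[p]$. Choose $g\in G[p]$ with $\beta_p(g)=b$, and note that $\beta_q(g)=0$ for $q\neq p$. Since $c-\alpha(g)\in M[p]$, there is a $y\in N$ with $\alpha(y)=c-\alpha(g)$. Then $\phi(g+y)=(c,b)$, which proves (E1).

If $x\in K_p=M_p\times B_p$ has infinite order, then for some $k$ the element $p^kx$ lies in $M_p$. It still has infinite order, so $J_pp^kx$ meets $\phi(N)=\alpha(N)\times 0$. This proves (E2).
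\end{proof}

Observe for later use that, in this situation, $N[p]=G[p]\cap\ker\beta_p$.

\section{Groups of torsion-free rank less than the continuum}\label{B}

A bounded $T_p$ is a summand of $G$, being pure. We start by relating widths to the resulting coordinates.

\begin{lemma}\label{width}
Suppose $G=T_p\oplus H$ with $T_p$ bounded, and let $\epsilon:G\to T_p$ be the projection. Then $w_p(F)\leq r_p(\epsilon(F))$ for every subgroup $F$, with equality if $G/T$ is $p$-divisible.
\end{lemma}

\begin{proof} For large $k$ we have $p^kG=p^kH$, so $F+p^kG\subseteq\epsilon(F)\oplus H$. As $H[p]=0$, the inequality follows. The group $T(H)$ is $p$-divisible, so if $H/T(H)\cong G/T$ is $p$-divisible, then $H$ is too. In that case the inclusion is an equality.
\end{proof}

If $G$ has bounded $p$-torsion, then a choice of decompositions $G=T_p\oplus H_p$ gives a map $G\to\prod_pT_p$ with torsion-free kernel $W=\bigcap_pH_p$. The following shows that $p$-adic characters detect what this map misses.

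\begin{lemma}\label{detect}
Suppose $G$ is reduced with bounded $p$-torsion, and $W$ is as above. If $0\neq x\in W$, then there are a prime $p$ and a homomorphism $\chi:G\to J_p$ with $\chi(x)\neq0$.
\end{lemma}

\begin{proof} We first recall why $G^1=\bigcap_{p,j}p^jG$ is divisible. Let $z\in G^1$ and let $p$ be a prime. Then $z\in p^jH_p$ for all $j$. Since $H_p[p]=0$, there is a unique $y\in H_p$ with $py=z$, and it lies in every $p^jH_p$. If $q\neq p$, then $G/q^jG$ has no $p$-torsion, so $y\in q^jG$. Hence $y\in G^1$.

As $G$ is reduced, we conclude that $G^1=0$, so $x\notin p^jG$ for some $p$ and $j$. If $x$ were in $p^jG+T$, then projecting onto $H_p$ would give $x\in p^jH_p+T(H_p)=p^jH_p$, which is false. Thus $x+T=p^iu$, where $u\in G/T$ is not divisible by $p$. Now $\Z_{(p)}u$ is pure in $\Z_{(p)}\otimes(G/T)$ and $J_p$ is pure-injective. So $u\mapsto1$ extends to a homomorphism $G/T\to J_p$, which yields $\chi$.
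\end{proof}

We come to the first of our two characterizations.

\begin{theorem}\label{small}
Suppose $r_0(G)<\cc$. Then $G$ is minimizable if, and only if, every $r_p(G)$ is admissible and at least one of the following holds:

{\rm (a)} $G$ is reduced and has bounded $p$-torsion.

{\rm (b)} There is an integer $n\geq1$ such that $r_p(G)\geq n-1$ for all $p$, and such that, with
$$
\pi=\{p:r_p(G)=n-1\},
$$
the group $G$ has a free subgroup $F$ of rank $|\pi|$ satisfying $w_p(F)\leq n$ for all $p$.
\end{theorem}

\begin{proof} Suppose first that $G$ is essential in a compact group $K$, and use the notation of Section~\ref{A}. By Proposition~\ref{size}, every $r_p(G)$ is admissible and $n:=r_0(X)$ is finite. Further, $\rk K_p\leq1$ and there are positive integers $k_p$ such that $p^{k_p}L_p$ is torsion-free.

If $n=0$, then $K=\prod_pL_p$ is reduced and $p^{k_p}T_p(K)=0$. So (a) holds.

Assume $n\geq1$. By Lemma~\ref{connected},
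$$
r_p(G)=r_p(K)\geq r_p(C)=n-\rk C_p\geq n-1.
$$
In particular, $\rk C_p=1$ for every $p\in\pi$. For such $p$, condition (E2) provides an element $g_p\in G\cap C_p$ of infinite order. The sum of the $C_p$ is direct, so these elements form a basis of a free subgroup $F\subseteq C$. Let $p$ be any prime and $t\in(F+p^{k_p}G)[p]$. The image of $t$ in $L$ is a torsion element of $p^{k_p}L_p$, so it is zero. Hence $t\in C[p]$. Therefore $w_p(F)\leq r_p(C)\leq n$, and (b) holds.

\medskip

For the converse, assume that every $r_p(G)$ is admissible. Suppose first that (b) holds, and let $\{g_p\}_{p\in\pi}$ be a basis of $F$. For $p\in\pi$, let $B_p=0$ and $\beta_p=0$. If $p\notin\pi$, then $r_p(G)\geq n$. So we can find $k\geq1$ and an $n$-dimensional subspace $E\subseteq G[p]$ containing $(F+p^kG)[p]$. The group $H=F+p^kG+E$ then satisfies $H[p]=E$. Let $\beta_p:G\to B_p$ be the map that Lemma~\ref{bounded} attaches to $H$. The group $N=\bigcap_p\ker\beta_p$ contains $F$, and
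$$
r_p(N)=n-1\ \text{ for }p\in\pi,\qquad r_p(N)=n\ \text{ for }p\notin\pi.
$$

Let $Y=\Z^{n-1}\oplus\Z[1/p:p\in\pi]$ and $M=\Hom(Y,\TT)$. Then $M$ is divisible and $r_p(M)=r_p(N)$ for all $p$. Since $M$ maps onto $\TT$, we have $r_0(M)\geq\cc$. By Lemma~\ref{connected}, $\rk M_p$ is $1$ for $p\in\pi$ and $0$ otherwise. For each $p\in\pi$, choose $x_p\in M_p$ of infinite order; these elements are independent.

Extend $\{g_p\}_{p\in\pi}$ to a basis of a free subgroup $A\subseteq N$ with $N/A$ torsion. As $r_0(N)<\cc$, there is an embedding $A\to M$ that sends each $g_p$ to $x_p$. Combine it with isomorphisms $N[p]\to M[p]$ to obtain an embedding
$$
A\oplus\bigoplus_pN[p]\to M,
$$
and extend this to a homomorphism $\alpha:G\to M$. Every non-zero subgroup of $N$ meets the displayed direct sum, so $\alpha$ is injective on $N$.

By construction, $\alpha(N)$ satisfies (E1). If $x\in M_p$ has infinite order, then $p\in\pi$ and $ax=bx_p$ for some non-zero $a,b\in J_p$. Multiplying by a unit, we may assume $b=p^j$. Then $ax=\alpha(p^jg_p)\neq0$, which gives (E2). So $G$ is minimizable by Proposition~\ref{glue}.

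\medskip

Finally, suppose that (a) holds. Choose decompositions $G=T_p\oplus H_p$ and let $W=\bigcap_pH_p$. By Lemma~\ref{width}, every subgroup of $W$ has $p$-width $0$ for all $p$. So if $W$ has infinite rank, then (b) holds with $n=1$, and we are done.

We may therefore assume that $W$ has finite rank; in particular, it is countable. Apply Lemma~\ref{bounded} with $H=H_p$ to obtain $\beta_p:G\to B_p$. This map is injective on $G[p]$, and hence on $T_p$. So $\ker\beta_p=H_p$ and $\bigcap_p\ker\beta_p=W$.

Let $W_p$ consist of the elements of $W$ killed by every homomorphism $G\to J_p$. The group $\Hom(G,J_p)$ is compact in the topology of pointwise convergence. If $x\in W\setminus W_p$, then $\{\chi:\chi(x)=0\}$ is a closed subgroup of infinite index, so it is nowhere dense. By the Baire category theorem, there is a single $\chi_p:G\to J_p$ with $W\cap\ker\chi_p=W_p$.

Each $W/W_p$ is torsion-free, and $\bigcap_pW_p=0$ by Lemma~\ref{detect}. Since $W$ has finite rank, there is a finite set of primes $\pi_0$ with $W\cap\bigcap_{p\in\pi_0}W_p=0$. Choose $\pi_0$ minimal with this property. Then
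$$
\alpha=(\chi_p)_{p\in\pi_0}:G\to M:=\prod_{p\in\pi_0}J_p
$$
is injective on $W$. By minimality, for each $p\in\pi_0$ some non-zero element of $W$ is killed by $\chi_q$ for all $q\in\pi_0\setminus\{p\}$. Thus $\alpha(W)$ contains a non-zero element of $M_p=J_p$. Every non-zero ideal of $J_p$ contains a non-zero integer multiple of that element, so (E2) holds. As $M$ is torsion-free, (E1) is vacuous. Another application of Proposition~\ref{glue} finishes the proof.
\end{proof}

For the groups studied in \cite{DK}, the criterion becomes simpler.

\begin{corollary}\label{boundedcase}
Suppose $G$ has bounded $p$-torsion, $r_0(G)<\cc$, and every $r_p(G)$ is admissible. Then $G$ is minimizable if, and only if, it is reduced or it has a free subgroup $F$ of rank $|\{p:T_p=0\}|$ with $w_p(F)\leq1$ for all $p$.
\end{corollary}

\begin{proof} The second alternative is Theorem~\ref{small}(b) with $n=1$. If (b) holds with $n\geq2$, then no $T_p$ is zero, and the second alternative holds with $F=0$.
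\end{proof}

The Bassian groups are those of finite torsion-free rank with every $T_p$ finite (\cite{CDG}). So, for example, every reduced Bassian group is minimizable.

In two further cases, condition (b) is easier to test. The first is the splitting case mentioned in the Introduction.

\begin{corollary}\label{test}
Let $r_0(G)<\cc$ and $n\geq1$. Suppose $d_p(G)\leq n\leq r_p(G)+1$ for all $p$, as is necessary for Theorem~\ref{small}{\rm (b)} to hold with this $n$. Let $\pi=\{p:r_p(G)=n-1\}$.

{\rm (i)} If $T$ is a summand of $G$, then {\rm (b)} holds with this $n$ if, and only if, $|\pi|\leq r_0(G)$.

{\rm (ii)} If $\pi$ is finite, then {\rm (b)} holds with this $n$ if, and only if, some free subgroup $F$ of rank $|\pi|$ has $w_p(F)\leq n$ for almost all $p$. This property of $F$ depends only on the subspace that $F$ spans in $\Q\otimes G$.
\end{corollary}

\begin{proof} For (i), if $G=T\oplus A$ and $F\subseteq A$, then $F+p^kG\subseteq p^kT\oplus A$. So $w_p(F)=d_p(G)$.

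For (ii), given $p$, choose $k\geq 1$ with $r_p(p^kG)=d_p(G)$. Then $w_p(p^kF)\leq n$, and passing to a subgroup increases no width. A finite number of such replacements removes all exceptions. If $F$ and $F'$ span the same subspace, then $F\cap F'$ has finite index in each. Hence $F+p^kG=F'+p^kG$ for all $k$ whenever $p$ divides neither index.
\end{proof}

Already in rank one, the groups $T$ and $G/T$ do not determine the answer.

\begin{example}\label{nonsplit}
(a) There is a minimizable group $G$ of torsion-free rank $1$ such that $T\oplus G/T$ is not minimizable.

(b) There is a non-minimizable group $G$ of torsion-free rank $1$ such that $T\oplus G/T$ is minimizable.
\end{example}

\begin{proof} For an infinite set of primes $\Sigma$, let $H_\Sigma$ be the subgroup of $\prod_{p\in\Sigma}\Z(p)$ consisting of the sequences that agree almost everywhere with the reductions of a fixed rational number. This group is reduced, its torsion subgroup is $\bigoplus_{p\in\Sigma}\Z(p)$, and the corresponding quotient is $\Q$.

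For (a), let $G=H_\Sigma$, where $\Sigma$ omits infinitely many primes. Corollary~\ref{boundedcase} shows that $G$ is minimizable and that $T\oplus\Q$ is not.

For (b), let $\Sigma$ be the set of odd primes and $G=H_\Sigma\oplus\bigoplus_{p\in\Sigma}\Z(p^\infty)$. Neither $G$ nor $T\oplus\Q$ is reduced. Since $T_2=0$, the only possibility in Theorem~\ref{small}(b) is $n=1$ and $\pi=\{2\}$. By Corollary~\ref{test}(i), $T\oplus\Q$ is minimizable. On the other hand, if $g\in G$ has infinite order, then its coordinate in $\Z(p)$ is non-zero for almost all $p$. For these primes $\langle g\rangle+p^kG=G$ for all $k$, so that $w_p(\langle g\rangle)=2$. Hence $G$ is not minimizable.
\end{proof}

\section{Groups of torsion-free rank at least the continuum}\label{C}

The ranks for which our second characterization fails are the following.

\begin{definition} A cardinal $\rho\geq\cc$ is {\it exceptional} if there is a countable set of exponential cardinals, each at most $\rho$, all of whose exponential upper bounds exceed $\rho$.
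\end{definition}

Such a set has no largest member. So an exceptional cardinal is not exponential and is at least $\cc^{+\omega}$. Under GCH the exponential cardinals are the infinite successor cardinals, and hence the exceptional ones are the uncountable cardinals of countable cofinality. We will use the fact that $\kappa^{\aleph_0}=\kappa$ whenever $\kappa$ is exponential.

The next lemma is part of the known description of the divisible compact groups (\cite{Hu}).

\begin{lemma}\label{hull}
Suppose $r_0(N)=\kappa$ is exponential and every $r_p(N)$ is admissible and at most $\kappa$. Then the divisible hull of $N$ admits a compact group topology.
\end{lemma}

\begin{proof} Write $\kappa=2^\sigma$. For each $p$ there is a $\tau_p\leq\sigma$ such that $\Z(p)^{\tau_p}$ has dimension $r_p(N)$. Let
$$
Y=\Q^{(\sigma)}\oplus\bigoplus_p\Z_{(p)}^{(\tau_p)},\qquad M=\Hom(Y,\TT).
$$
Then $M$ is compact and divisible, $|M|\leq\kappa$ and $r_p(M)=r_p(N)$. Its subgroup $\Hom(\Q^{(\sigma)},\TT)$ is torsion-free of cardinality $\kappa$, so $r_0(M)=\kappa$. Thus $M$ has the same ranks as the divisible hull of $N$, and the two are isomorphic.
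\end{proof}

In the following statement, an intersection over the empty set is understood to be $G$.

\begin{theorem}\label{large}
Suppose $\rho:=r_0(G)\geq\cc$, and let $\Pi=\{p:r_p(G)>\rho\}$. Consider the conditions:

{\rm (a)} Every $r_p(G)$ is admissible.

{\rm (b)} There are positive integers $k_p$, for $p\in\Pi$, and an exponential cardinal $\kappa\leq\rho$ such that
$$
\Big|\bigcap_{p\in\Pi}p^{k_p}G\Big|\leq\kappa.
$$
If {\rm (a)} and {\rm (b)} hold, then $G$ is minimizable. If $\rho$ is not exceptional, then the converse also holds.
\end{theorem}

\begin{proof} Assume (a) and (b), and let $I=\bigcap_{p\in\Pi}p^{k_p}G$. Since $T_p$ is $q$-divisible for $q\neq p$, the group $I$ contains $G[p]$ for $p\notin\Pi$, and it contains $(p^{k_p}G)[p]$ for $p\in\Pi$.

Choose a subgroup $S\subseteq G$ of cardinality $\kappa$ with $r_0(S)=\kappa$ and $r_p(S)=\kappa$ for all $p\in\Pi$. For $p\in\Pi$, set $H_p=S+p^{k_p}G$. Then $|H_p/p^{k_p}G|\leq\kappa$ and $r_p(p^{k_p}G)\leq|I|\leq\kappa$, which implies that $r_p(H_p)=\kappa$. In addition, $(\bigcap_{p\in\Pi}H_p)/I$ embeds in $\prod_{p\in\Pi}H_p/p^{k_p}G$, so that
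\begin{equation}\label{closure}
\Big|\bigcap_{p\in\Pi}H_p\Big|\leq\kappa^{\aleph_0}=\kappa.
\end{equation}

Let $A$ be a free subgroup of $G$ with $G/A$ torsion. If $p\in\Pi$, then
$$
\dim G[p]/H_p[p]=r_p(G)>\rho=|A|.
$$
So Lemma~\ref{bounded}, applied to $H_p$, gives a map $\beta_p:G\to B_p$ with $A\cap\ker\beta_p\subseteq H_p$. For $p\notin\Pi$, let $B_p=0$ and $\beta_p=0$. Put $N=\bigcap_p\ker\beta_p$.

We have $S\subseteq N$, and $|N\cap A|\leq\kappa$ by \eqref{closure}. Since $N/(N\cap A)$ is torsion, it follows that $r_0(N)=\kappa$. If $p\in\Pi$, then $N[p]=H_p[p]$ has dimension $\kappa$. If $p\notin\Pi$, then $N[p]=G[p]\subseteq I$ has admissible dimension at most $\kappa$. By Lemma~\ref{hull}, the divisible hull $M$ of $N$ can be given a compact topology. As $N$ meets every non-zero subgroup of $M$, it is essential in $M$. The inclusion $N\to M$ extends to $G$, so $G$ is minimizable by Proposition~\ref{glue}.

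\medskip

Conversely, suppose $\rho$ is not exceptional and $G$ is essential in a compact group $K$. Proposition~\ref{size} gives (a), as well as integers $k_p$ for all primes. Each of the countably many cardinals
$$
|C|,\qquad|p^{k_p}L_p|\ \ (\text{all }p),\qquad r_p(G)\ \ (p\notin\Pi)
$$
is bounded by an exponential cardinal that is at most $\rho$. Since $\rho$ is not exceptional, a single exponential $\kappa\leq\rho$ bounds them all.

Let $p\notin\Pi$. As $K[p]=G[p]$ maps onto $L_p[p]$, we have $|L_p[p^{k_p}]|\leq\kappa$. Together with $|p^{k_p}L_p|\leq\kappa$, this gives $|L_p|\leq\kappa$. Now the map $K\to L$, whose kernel is $C$, sends $\bigcap_{p\in\Pi}p^{k_p}G$ into
$$
\prod_{p\in\Pi}p^{k_p}L_p\times\prod_{p\notin\Pi}L_p.
$$
So the intersection has at most $\kappa\cdot\kappa^{\aleph_0}=\kappa$ elements, which is (b).
\end{proof}

When the rank is exponential, only the torsion subgroup plays a role.

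\begin{corollary}\label{exponential}
Suppose $r_0(G)$ is exponential. Then $G$ is minimizable if, and only if, for every prime $p$, $r_p(G)$ is admissible and $|p^kT_p|\leq r_0(G)$ for some $k$.
\end{corollary}

\begin{proof} We may take $\kappa=r_0(G)$ in Theorem~\ref{large}(b). The intersection there has torsion-free rank at most $\kappa$. Its $p$-component is $p^{k_p}T_p$ for $p\in\Pi$, and for $p\notin\Pi$ it is $T_p$, which has at most $\kappa$ elements.
\end{proof}

The restriction on $\rho$ in Theorem~\ref{large} cannot be dropped for any exceptional cardinal. This phenomenon already appears in Stoyanov's work on free groups \cite{Sto}.

\begin{example}\label{sharp}
For every exceptional $\rho$, there are two torsion-free groups of rank $\rho$, of which exactly one is minimizable. Neither satisfies Theorem~\ref{large}(b).
\end{example}

\begin{proof} The last sentence holds because $\Pi$ is empty and $\rho$ is not exponential.

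Let the cardinals $2^{\sigma_p}\leq\rho$, indexed by the primes, have no exponential upper bound that is at most $\rho$. The group $K=\prod_pJ_p^{\sigma_p}$ has exponential cardinality, which must therefore exceed $\rho$. So there is a group of cardinality $\rho$ between $\bigoplus_pJ_p^{\sigma_p}$ and $K$. It contains every $K_p$, so it is essential in $K$.

On the other hand, suppose $\Q^{(\rho)}$ were essential in a compact group. It would lie in the identity component $C$, since the quotient by $C$ is reduced. By Proposition~\ref{size}(c), $\rho$ would then be exponential, a contradiction.
\end{proof}

\section{Countable groups with finite $p$-torsion}\label{E}

We regard the abelian group structures on $\omega$ as a standard Borel space. Recall that an analytic set is {\it complete} if every analytic set is its preimage under some Borel map. Such a set is not Borel. The trees on $\omega$ with an infinite branch form a complete analytic set (\cite{K}, Theorem~27.1). Passing to comparability graphs, so do the graphs on $\omega$ with an infinite clique. Completeness results for rigidity properties of countable abelian groups can be found in \cite{PaS}.

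To encode a graph in a group, we use the correspondence from \cite{DK} between extensions of $T$ by a rational vector space $V$ and linear maps $V\to P/T$.

\begin{theorem}\label{analytic}
The minimizable groups form a complete analytic subset of the space of countably infinite abelian groups. This remains true among the groups for which $G/T$ is divisible and each $T_p$ is either $0$ or $\Z(p)^2$.
\end{theorem}

\begin{proof} For a countable group, $r_p(G)$ is admissible exactly when it is finite, and this is a Borel condition. Condition (a) of Theorem~\ref{small} is also Borel: by the proof of Lemma~\ref{detect}, it says that every $T_p$ is bounded and $G^1=0$. Condition (b) asserts the existence of a sequence of elements with a Borel property. So our set is analytic.

Partition the primes into infinite sets $\Sigma_\infty$ and $\Sigma_{ij}$, for $i<j<\omega$. Let $\Gamma$ be a graph on $\omega$. If $p\in\Sigma_{ij}$ and the vertices $i$ and $j$ are not adjacent, let
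$$
T_p=\langle u_{p,i}\rangle\oplus\langle u_{p,j}\rangle\cong\Z(p)^2.
$$
For all other primes, let $T_p=0$. Put $T=\bigoplus_pT_p$ and $P=\prod_pT_p$, so that $P/T$ is a rational vector space. Define $y_i\in P$ to have $p$-coordinate $u_{p,i}$ when this symbol is defined, and $0$ otherwise.

Let $V$ be a rational vector space with basis $v_\infty,v_0,v_1,\dots$. Define a linear map $\theta:V\to P/T$ by $\theta(v_\infty)=0$ and $\theta(v_i)=y_i+T$, and set
$$
G_\Gamma=\{(v,y)\in V\times P:\theta(v)=y+T\}.
$$
This group is countably infinite, its torsion subgroup is $T$, and $G_\Gamma/T\cong V$.

If $\Gamma_0$ is the graph without edges, then $G_\Gamma$ is the quotient of $G_{\Gamma_0}$ by the sum of the $T_p(G_{\Gamma_0})$ for which $p\in\Sigma_{ij}$ and $\{i,j\}$ is an edge of $\Gamma$. Whether a given element lies in this sum depends on only finitely many edges. So, enumerating the least coset representatives in a fixed enumeration of $G_{\Gamma_0}$, we can view $\Gamma\mapsto G_\Gamma$ as a Borel map.

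The group $G_\Gamma$ contains $\Q v_\infty\times0$, so it is not reduced. Also, $T_p=0$ for infinitely many primes. Let $\epsilon_p:G_\Gamma\to T_p$ be the $p$-coordinate. By Corollary~\ref{boundedcase} and Lemma~\ref{width}, $G_\Gamma$ is minimizable if, and only if, it has a free subgroup $F$ of infinite rank such that
\begin{equation}\label{thin}
\dim\epsilon_p(F)\leq1\qquad\text{for all primes }p.
\end{equation}
We show that this happens exactly when $\Gamma$ has an infinite clique.

If $I$ is an infinite clique, let $F$ be generated by the $(v_i,y_i)$ for $i\in I$. When $i$ and $j$ are not adjacent, at most one of them belongs to $I$. Hence \eqref{thin} holds.

Conversely, suppose $F$ has infinite rank and satisfies \eqref{thin}. For $g=(v,y)\in G_\Gamma$, let $a_i(g)\in\Q$ be the coefficient of $v_i$ in $v$. The maps $a_\infty,a_0,a_1,\dots$ separate the points of $F$, so their restrictions to $F$ span an infinite-dimensional space. Choose an infinite $I\subseteq\omega$ such that the restrictions of the $a_i$, for $i\in I$, are linearly independent.

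Assume that $i<j$ are non-adjacent members of $I$. By independence, there are $g,g'\in F$ with
$$
\Delta:=a_i(g)a_j(g')-a_j(g)a_i(g')\neq0.
$$
For almost all $p\in\Sigma_{ij}$, these four coefficients lie in $\Z_{(p)}$, the number $\Delta$ is a unit of $\Z_{(p)}$, and the definition of $\theta$ gives
$$
\epsilon_p(g)=a_i(g)u_{p,i}+a_j(g)u_{p,j},\qquad
\epsilon_p(g')=a_i(g')u_{p,i}+a_j(g')u_{p,j}.
$$
For such a prime, $\epsilon_p(g)$ and $\epsilon_p(g')$ are independent, contrary to \eqref{thin}. Therefore $I$ is a clique.
\end{proof}

Infinite rank is needed in this result.

\begin{corollary}
Among countable groups, the minimizable groups of finite torsion-free rank form a Borel set, but those of infinite torsion-free rank do not.
\end{corollary}

\begin{proof} In finite rank, the subgroup $F$ in Theorem~\ref{small}(b) is finitely generated, so that condition quantifies only over countable sets. The groups $G_\Gamma$ all have infinite rank, which gives the second assertion.
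\end{proof}

\end{document}
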